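\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Adv}{\textsc{Advance}}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent{\bf #1}:}

\title{Dynamic $(2+\eps)\cdot$arboricity coloring in polylogarithmic worst-case time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghaffari and Grunau [STOC'24] showed how to maintain an implicit $O(\alpha)$-coloring of a dynamic graph of arboricity $\alpha$ with $\poly(\log n)$ worst-case update and query times. Their algorithm is randomized and assumes an oblivious adversary. We strengthen this result in two ways. First, under the same assumption, we reduce the number of colors to $\lceil(2+\eps)\alpha\rceil$, with $\poly(\eps^{-1}\log n)$ worst-case update and query times. The constant $2$ is optimal, since some graphs need $2\alpha$ colors. Second, we obtain the same number of colors deterministically, with $\poly(\eps^{-1}\log n)$ worst-case update time and $\alpha\cdot\poly(\eps^{-1}\log n)$ worst-case query time. In particular, for graphs of polylogarithmic arboricity, we get a deterministic algorithm with polylogarithmic worst-case update and query times that uses $2\alpha+1$ colors. The previous deterministic bound with these time guarantees was $O(\alpha^2)$ colors.
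\end{abstract}

\section{Introduction}
We study how few colors a dynamic algorithm needs on a sparse graph if every single operation has to be fast. We show that it can almost match the static greedy algorithm, and that on graphs of small arboricity it can do so without randomness. We begin with the definitions and the earlier work, and then state our results.

\subsection{Background: Arboricity and Implicit Dynamic Coloring}

\paragraph{Arboricity and Density} Let $G=(V,E)$ be a simple graph with $n\geq 2$ vertices. Its \emph{arboricity} $\alpha$ is the least positive integer such that $E$ is a union of $\alpha$ forests. Its \emph{density} is $\rho=\max_{\emptyset\neq S\subseteq V}|E[S]|/|S|$. By a theorem of Nash-Williams~\cite{NW}, if $E\neq\emptyset$ then $\alpha=\max_{|S|\geq 2}\lceil |E[S]|/(|S|-1)\rceil$. In particular,
\[
\rho<\alpha\leq 2\rho+1.
\]

\paragraph{The Static Benchmark} Every subgraph of $G$ has a vertex of degree at most $2\rho$. So the vertices can be ordered such that each has at most $\lfloor 2\rho\rfloor$ earlier neighbors, and coloring greedily in this order takes at most $\lfloor 2\rho\rfloor+1\leq 2\alpha$ colors. No better bound in terms of $\alpha$ is possible, because the clique $K_{2\alpha}$ has arboricity $\alpha$.

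\paragraph{Implicit Dynamic Coloring} In the dynamic setting, $V$ is fixed, $E$ is initially empty, and each \emph{update} inserts or deletes an edge. The parameters $\alpha$ and $\rho$ always refer to the current graph. Storing all colors explicitly is too expensive: Barba et al.~\cite{Barba} proved that, already on forests, any constant number of colors forces $n^{\Omega(1)}$ recolorings per update. An \emph{implicit} coloring algorithm~\cite{HNW} instead reports the color of a vertex when that vertex is \emph{queried}. It uses $K$ colors if the answers given between any two consecutive updates agree with a proper coloring of the current graph with colors in $\{1,\dots,K\}$. An adversary is \emph{oblivious} if it fixes its operations in advance, and \emph{adaptive} if it may choose them after seeing earlier answers. Deterministic algorithms work against both.

\subsection{State of the Art}

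\paragraph{Earlier Implicit Colorings} Henzinger, Neumann, and Wiese~\cite{HNW} gave an implicit coloring with $2^{O(\alpha)}$ colors. Christiansen, Nowicki, and Rotenberg~\cite{CNR} reduced the number of colors to $O(\alpha^2)$ deterministically, with $\poly(\log n)$ worst-case update time and $\poly(\alpha\log n)$ worst-case query time. Against an oblivious adversary, they obtained $O(\alpha\log\alpha)$ colors in $\poly(\log n)$ worst-case time, and $O(\alpha\min\{\log\alpha,\log\log\log n\})$ colors in $\poly(\log n)$ amortized time.

\paragraph{The Colorings of Ghaffari and Grunau~\cite{GG}} The work closest to ours gives two algorithms with $O(\alpha)$ colors and $\poly(\log n)$ worst-case update time:
\begin{itemize}
\item[-] a randomized one, with $\poly(\log n)$ worst-case query time against an oblivious adversary;
\item[-] a deterministic one, with $O(\alpha)$ \emph{amortized} query time.
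\end{itemize}
Both start from an orientation with outdegree $d=O(\alpha)$ and, as presented, use $9d$ colors. The worst-case algorithm needs randomness for two separate tasks. A random vertex partition reduces the arboricity to $O(\log n)$, and coin tosses during the queries keep any one query from coloring too many vertices.

To our knowledge, these are still the best bounds. Later work on the parallel batch-dynamic setting uses larger palettes; for instance, De Man et al.~\cite{DDGW} use $2^{O(\alpha)}$ colors implicitly and $O(\alpha\log n)$ colors explicitly.

\subsection{Our Results}
Throughout, $\eps\in[1/n,1]$ is a parameter fixed at initialization. Our main theorem replaces the $O(\alpha)$ of~\cite{GG} by a bound with the optimal leading constant.

\begin{theorem}\label{thm:main}
An implicit coloring with $\lceil(2+\eps)\alpha\rceil$ colors can be maintained with $\poly(\eps^{-1}\log n)$ worst-case update and query times, with high probability against an oblivious adversary.
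\end{theorem}

The only random step in this algorithm is a vertex partition, which is needed only when the arboricity is large. The rest is the following deterministic algorithm.

\begin{theorem}\label{thm:det}
An implicit coloring with $\lfloor(2+\eps)\rho\rfloor+1\leq\lceil(2+\eps)\alpha\rceil$ colors can be maintained deterministically, with $\poly(\eps^{-1}\log n)$ worst-case update time and $\alpha\cdot\poly(\eps^{-1}\log n)$ worst-case query time.
\end{theorem}

The number of colors is at most $2\alpha+1$ whenever $\alpha\leq 1/\eps$. Since the running times are polynomial in $1/\eps$, this has the following consequence.

\begin{corollary}\label{cor:small}
Fix a constant $c$. On dynamic graphs of arboricity $\alpha\leq\log^c n$, an implicit coloring with $2\alpha+1$ colors can be maintained deterministically, with $\poly(\log n)$ worst-case update and query times.
\end{corollary}

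For example, dynamic planar graphs get $7$ colors. If sparsity is measured by the pseudoarboricity $k=\lceil\rho\rceil$, the palette is exactly optimal: Theorem~\ref{thm:det} uses at most $2k+1$ colors whenever $k<1/\eps$, and $K_{2k+1}$ has density $k$.

\paragraph{What Remains Open} The ideal result would be a deterministic algorithm with exactly $2\alpha$ colors and polylogarithmic worst-case times for every $\alpha$, and we do not prove this. For polylogarithmic $\alpha$, we miss it by one color. Proposition~\ref{prop:lower} shows that this color cannot be saved by any algorithm that, like those of Theorem~\ref{thm:det} and of~\cite{GG}, guarantees a free color by bounding the number of colored neighbors. For larger $\alpha$, our polylogarithmic query time requires both $\lceil\eps\alpha\rceil$ extra colors and an oblivious adversary.

\section{Preliminaries}
We work on a word RAM with $O(\log n)$-bit words. Our data structures are initialized on the edgeless graph in $n\cdot\poly(\eps^{-1}\log n)$ time.

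A \emph{fractional orientation} of $G$ is a function $f\colon V\times V\to[0,1]$ such that $f(v,w)+f(w,v)=1$ if $\{v,w\}\in E$, and $f(v,w)=0$ otherwise. Its \emph{outdegree} is $\max_v\sum_w f(v,w)$. If $f(v,w)>0$, then $w$ is an \emph{out-neighbor} of $v$ and $v$ is an \emph{in-neighbor} of $w$. An ordinary orientation is the case where all values are $0$ or $1$. For every $S\subseteq V$ we have $|E[S]|\leq\sum_{v\in S}\sum_w f(v,w)$, so the outdegree of any fractional orientation is at least $\rho$.

We need one subroutine from the literature, which maintains a fractional orientation that almost attains this lower bound. Following Sawlani and Wang~\cite{SW}, it replaces each edge by $b$ parallel copies and orients the copies.

\begin{theorem}[Chekuri et al.~\cite{CCH}; see also {\cite[Section 4]{CQ}}]\label{thm:orientation}
For every $\delta\in(0,1)$, there are an integer $b\leq\poly(\delta^{-1}\log n)$ and a deterministic dynamic algorithm that explicitly maintains a fractional orientation whose values are multiples of $1/b$ and whose outdegree is at most $(1+\delta)\rho$, where $\rho$ is the current density. Its worst-case update time is $\poly(\delta^{-1}\log n)$.
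\end{theorem}

Using balanced search trees, at a cost of $O(\log n)$ per changed value of $f$, we also maintain the outdegree of $f$ and the list of out-neighbors of each vertex.

\section{Our Algorithms}
An update does two things: it adjusts the fractional orientation, and it discards all colors assigned so far. The coloring is done entirely by the queries. We therefore consider the period between two consecutive updates, in which the graph $G$ and its fractional orientation $f$ are fixed and every vertex starts out uncolored. Let $d$ be the outdegree of $f$, and let $s\geq d$ be the largest number of out-neighbors of a vertex. If $d=0$, the graph has no edges and we answer every query with color $1$. So we assume $d>0$.

The first subsection below explains the idea. The second gives the deterministic algorithm and its analysis. The third removes the factor $\alpha$ from the query time. The fourth shows that the method cannot reach $2\alpha$ colors.

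\subsection{An Intuitive Discussion of Our Deterministic Algorithm}
For this discussion, suppose that $f$ is an ordinary orientation.

\paragraph{The Source of Cascades} We keep the framework of~\cite{GG}, which builds on~\cite{CNR}. A vertex that gets a color reports it to its out-neighbors, and a query may color additional vertices so that no uncolored vertex collects too many colored in-neighbors. All $d$ out-neighbors of a vertex may get colored before it. So with about $2d$ colors, we can tolerate only about $d$ colored in-neighbors. Coloring a vertex that has reached this limit brings up to $d$ other vertices closer to theirs, and this can set off a long cascade. In~\cite{GG}, cascades are kept short by randomizing the moment at which a vertex is colored, and the analysis uses a limit of $6d$.

\paragraph{Coloring a Vertex Gradually} We instead split the act of coloring a vertex into many small steps. Each vertex has a counter, and it chooses its color only when the counter is full. Every increase of the counter is charged to the out-neighbors immediately. We would like each counter to keep pace with the charges that its vertex receives, so that it is full by the time these charges amount to slightly more than $d$ colored in-neighbors. The amount by which a counter has fallen behind is the \emph{backlog} of the vertex. Advancing a counter then removes slightly more backlog than it creates elsewhere.

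The idea of passing charges on at the rate at which they arrive comes from the harmonious strategy of Kierstead and Yang~\cite{KY} for marking games. They showed that a graph with an orientation of outdegree $d$ has $(d,1)$-game coloring number at most $2d+2$. That game limits the number of vertices marked per move, but not the time spent on finding them, and their strategy finds them by following directed walks that can be long.

\paragraph{Bounding the Work} We never follow a cascade to its end. For each step of the queried vertex, we advance just one further counter, that of a vertex with the largest backlog in the whole graph. This vertex may be far from the queried one. The query time is then bounded by design, and what needs proof is that the backlogs stay small. Serving the largest backlog is the greedy rule for cup games~\cite{DS}, and we analyze it with an exponential potential, as Bender, Farach-Colton, and Kuszmaul do for such a game~\cite[Section 5.1]{BFK}. In our setting, serving one vertex creates almost as much backlog as it removes. We show that the backlogs nevertheless stay logarithmic in $n$ when measured in counter steps, whatever the length of the counters. With long enough counters, this error is a negligible fraction of a full counter.

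\subsection{Deterministic Coloring with Worst-Case Query Time}
Fix an accuracy parameter $\delta\in(0,1)$ with $1/\delta\leq\poly(n)$, and set
\[
q=\left\lceil\frac{3}{\delta}\right\rceil,\qquad
\lambda=\frac{1}{2(q+2)^2},\qquad
B=\left\lceil\frac{\ln n}{\lambda}\right\rceil,\qquad
N=q\,(B+q+1).
\]
Here $B$ will bound the backlogs, and $N=O(\delta^{-3}\log n)$ is the value of a full counter.

\paragraph{Algorithm} Let $U$ denote the set of uncolored vertices. Every vertex $v$ has an integer counter $x(v)$. Right after an update, $U=V$ and all counters are zero. The set $U$, the counters, and the colors are kept from one query to the next. We define the \emph{inflow} and the \emph{backlog} of a vertex $v$ by
\[
I(v)=\frac1d\sum_{w\in V}f(w,v)\,x(w)
\qquad\text{and}\qquad
p(v)=I(v)-\Bigl(1+\frac2q\Bigr)x(v).
\]
The sum includes colored vertices $w$, and a backlog may be negative.

For $v\in U$ and a positive integer $t$, the operation $\Adv(v,t)$ adds $t$ to $x(v)$. If now $x(v)\geq N$, it also removes $v$ from $U$ and colors $v$ with the smallest positive integer that is not the color of a neighbor of $v$.

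To answer a query at a vertex $u$, we repeat the following \emph{round} as long as $u\in U$, and then return the color of $u$.
\begin{enumerate}
\item Let $z$ be a vertex of $U$ with maximum backlog, possibly $u$ itself. Perform $\Adv(z,q)$.
\item If $u$ is still in $U$, perform $\Adv(u,1)$.
\end{enumerate}

By construction, adjacent vertices never get the same color. We bound in turn the backlogs, the number of colors, and the running time. All three bounds hold for an arbitrary sequence of queries.

\begin{lemma}\label{lem:backlog}
At the start of every round, $p(v)\leq B$ for all $v\in U$.
\end{lemma}
\begin{proof}
Consider the potential $\Phi=\sum_{v\in U}e^{\lambda p(v)}$, which equals $n$ right after an update. We show that no round increases $\Phi$. Then $e^{\lambda p(v)}\leq n$ for all $v\in U$ at the start of every round, and the lemma follows.

Fix a round. Let $U$, $p$, and $\Phi$ refer to its start, and let $p'$ and $\Phi'$ refer to its end. Let $\Delta_v\geq 0$ be the increase of $I(v)$ during the round. An operation $\Adv(w,t)$ increases the sum of all inflows by $\frac td\sum_v f(w,v)\leq t$. Hence
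\begin{equation}\label{eq:inflow}
\sum_{v\in V}\Delta_v\leq q+1.
\end{equation}
No counter decreases, and the counter of $z$ increases by at least $q$. Therefore
\[
p'(v)\leq p(v)+\Delta_v\quad\text{for all }v,
\qquad\text{and}\qquad
p'(z)\leq p(z)+\Delta_z-(q+2).
\]
A vertex that leaves $U$ only removes a positive term from the potential, so $\Phi'\leq\sum_{v\in U}e^{\lambda p'(v)}$. It follows that
\begin{align*}
\Phi'-\Phi
&\leq\sum_{v\in U}e^{\lambda p(v)}\bigl(e^{\lambda\Delta_v}-1\bigr)-e^{\lambda(p(z)+\Delta_z)}\bigl(1-e^{-\lambda(q+2)}\bigr)\\
&\leq e^{\lambda p(z)}\Bigl(\sum_{v\in U}\bigl(e^{\lambda\Delta_v}-1\bigr)-\bigl(1-e^{-\lambda(q+2)}\bigr)\Bigr)\\
&\leq e^{\lambda p(z)}\Bigl(e^{\lambda(q+1)}+e^{-\lambda(q+2)}-2\Bigr).
\end{align*}
The second inequality holds because $z$ has maximum backlog in $U$ and $\Delta_z\geq0$. The third uses~\eqref{eq:inflow} and the fact that $(e^{y}-1)+(e^{y'}-1)\leq e^{y+y'}-1$ for $y,y'\geq0$. Finally, $\lambda(q+2)\leq1$, and $e^y\leq1+y+y^2$ for $|y|\leq1$. Thus
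\[
e^{\lambda(q+1)}+e^{-\lambda(q+2)}-2\;\leq\;\lambda(q+1)-\lambda(q+2)+2\lambda^2(q+2)^2\;=\;0,
\]
by the choice of $\lambda$. So $\Phi'\leq\Phi$.
\end{proof}

\begin{lemma}\label{lem:colors}
At the moment a vertex is colored, it has at most $(2+\delta)d$ colored neighbors. Hence every color used is at most $\lfloor(2+\delta)d\rfloor+1$.
\end{lemma}
\begin{proof}
Consider the round in which a vertex $v$ is colored. At its start, $v\in U$, so $x(v)<N$, and $p(v)\leq B$ by Lemma~\ref{lem:backlog}. Thus $I(v)\leq B+(1+2/q)N$ at that time. By~\eqref{eq:inflow}, $I(v)$ grows by at most $q+1$ during the round. So when $v$ is colored,
\[
I(v)\leq B+q+1+\Bigl(1+\frac2q\Bigr)N=\Bigl(1+\frac3q\Bigr)N\leq(1+\delta)N.
\]
Let $C$ be the set of colored neighbors of $v$ at this moment. Every $w\in C$ has $x(w)\geq N$, and therefore $\sum_{w\in C}f(w,v)\leq d\,I(v)/N\leq(1+\delta)d$. Since the two values of $f$ on an edge add up to one,
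\[
|C|=\sum_{w\in C}f(w,v)+\sum_{w\in C}f(v,w)\leq(1+\delta)d+d.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:time}
Suppose the values of $f$ are multiples of $1/b$ for an integer $b\leq\poly(n)$. Then every query takes $O(s\,\delta^{-3}\log^2n)$ time, and the state of the algorithm can be reset in $O(1)$ time after an update.
\end{lemma}
\begin{proof}
Every round of a query at $u$ increases $x(u)$ by at least one, so the query has at most $N$ rounds. We show that a round takes $O(s\log n)$ time.

We store $U$ in a binary max-heap, and each vertex records its position in the heap. The key of $v$ is $qbd\cdot p(v)$, which is an integer with $O(\log n)$ bits. The operation $\Adv(v,t)$ changes only the keys of $v$ and of its at most $s$ out-neighbors, and each change is computed in constant time. So the heap operations of a round take $O(s\log n)$ time.

Each $v\in U$ also stores a linked list $L(v)$ of its colored in-neighbors. When a vertex is colored, we append it to the lists of its uncolored out-neighbors, in $O(s)$ time. Every colored neighbor of $v$ is in $L(v)$ or is an out-neighbor of $v$. When $v$ is colored, $|L(v)|\leq3d\leq3s$ by Lemma~\ref{lem:colors}. So we can collect the colors of its neighbors, and find the smallest positive integer missing from them, in $O(s)$ time.

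It remains to describe the reset. The list entries are allocated consecutively from a pool, which we empty by resetting one pointer. Everything else is an array of $O(n)$ words. Its initial content does not depend on the graph, since all counters and keys start at zero. We keep a read-only copy of this initial content, and we direct all writes to a second array. The set of positions written since the last update is stored as a stack with back pointers. This is the standard method for lazy array initialization~\cite[Exercise 2.12]{AHU}, and it supports insertion, membership tests, and emptying in $O(1)$ worst-case time. A read uses the second array if its position is in this set, and the read-only copy otherwise. To reset the array, we empty the set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $\delta=\eps/4$. We maintain $f$ by Theorem~\ref{thm:orientation}, and we answer queries as above, both with accuracy $\delta$. An update takes $\poly(\eps^{-1}\log n)$ time, including the reset.

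We have $d\leq(1+\delta)\rho$ and $(2+\delta)(1+\delta)\leq2+\eps$. So by Lemma~\ref{lem:colors}, every color is at most $\lfloor(2+\eps)\rho\rfloor+1$. This is at most $\lceil(2+\eps)\alpha\rceil$, because $\rho<\alpha$. The answers given since the last update always extend to a proper coloring of $G$ with this palette, namely the one we would get by querying all remaining vertices.

Finally, every positive value of $f$ is at least $1/b$, so $s\leq bd\leq2b\alpha$. By Lemma~\ref{lem:time}, a query takes $\alpha\cdot\poly(\eps^{-1}\log n)$ time.
\end{proof}

The query algorithm treats the orientation as a black box. Given any ordinary orientation with outdegree $d$, it uses $\lfloor(2+\delta)d\rfloor+1$ colors and has worst-case query time $O(d\,\delta^{-3}\log^2n)$. For $\delta<1/d$ this is $2d+1$ colors, which a regular tournament on $2d+1$ vertices shows to be optimal.

\subsection{Coloring with Polylogarithmic Query Time for Every Arboricity}
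When the density is large, we split the vertices at random into parts of small density and give each part its own palette. This is the reduction used in~\cite{CNR,GG}. The versions stated there lose a constant factor in the number of colors, so we give one that loses only a factor $1+O(\eps)$.

The precise guarantee is the following. Fix a constant $c$ and a sequence of updates. The answers are always consistent with a proper coloring, and the update time bound always holds. After each update, with probability at least $1-n^{-c}$, the bounds on the number of colors and on the query time hold for all queries until the next update. The queries may be chosen adaptively. A union bound then covers any polynomially long sequence of updates.

\paragraph{Algorithm} Let $\eta=\eps/8$ and $\tau=\lceil3(c+1)\eta^{-2}\ln n\rceil$, where we may assume $c\geq1$. For each $j\in\{0,1,\dots,\lfloor\log_2n\rfloor\}$, we choose at initialization a uniformly random function $h_j\colon V\to\{1,\dots,2^j\}$. Let $G_j$ be the graph on $V$ formed by the edges $\{v,w\}\in E$ with $h_j(v)=h_j(w)$. In particular, $G_0=G$. We run the algorithm of Theorem~\ref{thm:det} on every $G_j$, with $\eta$ in place of $\eps$.

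Let $f$ be the fractional orientation maintained for $G_0$, and let $d$ be its outdegree. Then $\rho\leq d\leq(1+\eta)\rho$ and $d\leq n$. If $d<2\tau$, the \emph{active index} is $j=0$. Otherwise it is the unique $j\geq1$ with
\begin{equation}\label{eq:active}
\tau\leq d/2^j<2\tau.
\end{equation}
To answer a query at $u$, we ask the active instance for the color $\chi_j(u)$ of $u$ in $G_j$, and we return
\[
2^j\bigl(\chi_j(u)-1\bigr)+h_j(u).
\]

\begin{lemma}\label{lem:partition}
Fix a sequence of updates after which the active index is $j\geq1$. With probability at least $1-n^{-c}$, the density of $G_j$ is at most $(1+\eta)d/2^j$.
\end{lemma}
\begin{proof}
The orientation $f$ is computed deterministically from the updates, and queries do not change it. So $f$, $d$, and $j$ do not depend on the random choices. Let $\mu=d/2^j$, and for each vertex $v$ let
\[
Y_v=\sum_{w\,:\,h_j(w)=h_j(v)}f(v,w).
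\]
Conditioned on $h_j(v)$, this is a sum of independent random variables with values in $[0,1]$, and its expectation is at most $\mu$. The Chernoff bound and~\eqref{eq:active} give
\[
\Pr\bigl[Y_v>(1+\eta)\mu\bigr]\leq e^{-\eta^2\mu/3}\leq e^{-\eta^2\tau/3}\leq n^{-c-1}.
\]
So with probability at least $1-n^{-c}$, we have $Y_v\leq(1+\eta)\mu$ for all $v$. In that case, the restriction of $f$ to $G_j$ is a fractional orientation with outdegree at most $(1+\eta)\mu$, which bounds the density of $G_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An update of $G$ causes at most one update in each of the $O(\log n)$ instances, so it takes $\poly(\eps^{-1}\log n)$ time. The active index $j$ does not change between updates, and the answer for $u$ determines the pair $(\chi_j(u),h_j(u))$. The two ends of an edge of $G$ either differ in $h_j$, or are adjacent in $G_j$ and then differ in $\chi_j$. Hence the coloring is proper.

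If $j=0$, Theorem~\ref{thm:det} bounds the number of colors by $\lceil(2+\eta)\alpha\rceil$. Moreover, $\alpha\leq2\rho+1<4\tau+1$, so a query takes $\poly(\eps^{-1}\log n)$ time.

Now let $j\geq1$, and suppose that the event of Lemma~\ref{lem:partition} occurs. By~\eqref{eq:active}, the density of $G_j$ is less than $4\tau$. Its arboricity is therefore $O(\tau)$, and a query again takes $\poly(\eps^{-1}\log n)$ time. Also $2^j\leq d/\tau\leq\eta d$. By Theorem~\ref{thm:det}, every answer is at most
\[
2^j\Bigl((2+\eta)(1+\eta)\frac{d}{2^j}+1\Bigr)\leq(2+5\eta)\,d\leq(2+5\eta)(1+\eta)\,\rho\leq(2+8\eta)\,\rho<(2+\eps)\,\alpha,
\]
where we used $\eta\leq1/8$.
\end{proof}

\subsection{A Barrier at $2\alpha$ Colors}
Call an implicit coloring algorithm \emph{$K$-greedy} if it behaves as follows after each update. It starts with all vertices uncolored, it assigns colors irrevocably and one vertex at a time, and each vertex has fewer than $K$ colored neighbors at the moment it is colored. By Lemma~\ref{lem:colors}, the algorithm of Corollary~\ref{cor:small} is $(2\alpha+1)$-greedy. The query procedures of~\cite{GG} are $9d$-greedy. Within this class, the bound $2\alpha+1$ cannot be improved, however much time is allowed for updates.

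\begin{proposition}\label{prop:lower}
For all integers $\alpha\geq1$ and $n>2\alpha^2$, there are an $n$-vertex graph of arboricity $\alpha$ and a sequence of $2\alpha$ queries during which every $2\alpha$-greedy algorithm colors all $n$ vertices. In particular, one of these queries takes $\Omega(n/\alpha)$ time.
\end{proposition}
\begin{proof}
Let $V=\{1,\dots,n\}$, and join $i$ and $j$ if $1\leq|i-j|\leq\alpha$. The edges with a fixed value of $|i-j|$ form a forest, so the arboricity is at most $\alpha$. There are $\alpha n-\alpha(\alpha+1)/2>(\alpha-1)(n-1)$ edges, so it is exactly $\alpha$.

Query the first $\alpha$ and the last $\alpha$ vertices. Every other vertex has degree exactly $2\alpha$. Suppose that some vertex is still uncolored after these queries, and go on to query all vertices. The last vertex to be colored is then one of degree $2\alpha$, and all its neighbors are colored before it. This is impossible for a $2\alpha$-greedy algorithm.
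\end{proof}

The proposition does not apply to general algorithms. For example, forests can be implicitly $2$-colored using the parity of distances~\cite{HNW}. It shows that a fast algorithm with $2\alpha$ colors would have to make some neighbors of a vertex share a color, as in proofs of Brooks' theorem.

\end{document}
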